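\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{sub}[equation]{}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}

\title[The smallest constituent of a triple tensor product]{The smallest constituent of a triple tensor product and saturation for non-trivial central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

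\begin{abstract}
For a simply laced semisimple Lie algebra we compute the smallest constituent of a tensor product of three irreducible representations. Its highest weight is obtained by rounding the point of the moment polytope nearest to the origin. The only cases left out are those which reduce to the Kapovich--Millson saturation conjecture in type $E$. In particular, in types $A$, $D$, $E_6$ and $E_7$, if three weights satisfy the generalised Horn inequalities and their sum is not in the root lattice, then their tensor product contains a minuscule representation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem of finding the smallest irreducible constituent of a tensor product. For two factors the answer is the component discovered by Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. For three factors the problem includes deciding when there is an invariant vector. Kapovich and Millson \cite{KM06} conjectured that, for simply laced groups, this is decided by the generalised Horn inequalities and the central character. Their conjecture makes no prediction about which constituents appear when the central character is non-trivial, or when the inequalities fail. These are the two situations we treat.

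Fix a complex semisimple Lie algebra $\fg$ with simply laced root system $R$ and root lattice $Q$. For a tuple $\lambda=(\lambda_1,\ldots,\lambda_n)$ of dominant weights set $V(\lambda)=\bigotimes_i V(\lambda_i)$. Our first result is a saturation theorem for every non-trivial central character.

\begin{theorem}\label{thmA}
Suppose $\fg$ is simple and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ is such that $V(N\lambda)$ has a non-zero invariant for some $N\geq 1$. If $\lambda_1+\lambda_2+\lambda_3\notin Q$ then $V(\lambda)$ contains the minuscule representation whose highest weight lies in $\lambda_1+\lambda_2+\lambda_3+Q$.
\end{theorem}

Thus in type $E_6$ such a tensor product has a $27$-dimensional constituent, and in type $E_7$ a $56$-dimensional one. No regularity or size condition is placed on the $\lambda_i$.

Our second result removes the assumption on $V(N\lambda)$. Let $\Pi(\lambda)$ be the moment polytope. This is the rational convex polytope whose rational points are the $\kappa/N$ with $V(\kappa)\subset V(N\lambda)$, and it is cut out by the generalised Horn inequalities \cite{BS}. Let $\nu=\nu(\lambda)$ be the point of $\Pi(\lambda)$ nearest to the origin, and let $R_\nu$ be the system of roots orthogonal to $\nu$. Usually $\nu$ is not a weight. However, the span of $R_\nu$ contains a unique $\omega_\nu$ which is dominant and minuscule (possibly zero) for $R_\nu$ and satisfies
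$$
\nu+\omega_\nu\in \textstyle\sum_i\lambda_i+Q
$$
(see \ref{sub-kirwan}). Write $\eta^+$ for the dominant Weyl conjugate of $\eta$.

\begin{theorem}\label{thmB}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and assume that $\omega_\nu$ has non-zero projection to each component of $R_\nu$ of type $E$. Then
$$
V\bigl((\nu+\omega_\nu)^+\bigr)\subset V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3),
$$
and every constituent $V(\kappa)$ of this tensor product has $\kappa\geq(\nu+\omega_\nu)^+$.
\end{theorem}

The hypothesis is empty in types $A$ and $D$. In type $E_6$ it only asks that $\nu+\omega_\nu\neq0$. The proofs have three main ingredients.

\begin{itemize}
\item Let $G$ be the adjoint group of $\fg$. Since $R$ is simply laced, the $\lambda_i$ are also cocharacters of $G$. A tuple of flags therefore prescribes a modification of the trivial $G$-bundle on $\PP^1$ at $n$ points. In Part~1 we show that the splitting type of a general such modification is the smallest highest weight in $V(\lambda)$. Unlike a highest weight, a splitting type is easily compared between $G$ and a subgroup of maximal rank.
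\item Let $\omega$ be the minuscule weight in Theorem~\ref{thmA}. We add a fourth flag with weight $t\omega^*$ and let $t$ run over $[0,1)$. If $G$ acts freely on the semistable quadruples throughout, the quotient does not change with $t$, and the line bundle at $t=1$ is nef on it. The quotient carries a logarithmic volume form, and a vanishing theorem then produces a section.
\item Otherwise some semistable quadruple comes from a proper subgroup $H$ of maximal rank, and we use induction. The subgroups $H$ whose root lattice has finite index in $Q$ are what makes the Kapovich--Millson conjecture difficult. They do no harm here, because $t<1$ and because every class of $\omega+Q$ modulo the root lattice of a maximal such $H$ contains a conjugate of $\omega$.
\end{itemize}

The induction passes through groups of type $A$ and $D$ with trivial central character. For these we quote the following.

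\begin{theorem}\label{thm-known}
Suppose $\fg$ has type $A$ or $D$ and $\lambda_1+\lambda_2+\lambda_3\in Q$. If $V(N\lambda)$ has a non-zero invariant for some $N\geq1$ then so does $V(\lambda)$.
\end{theorem}

This is due to Knutson--Tao \cite{KT} in type $A$, to Kapovich--Kumar--Millson \cite{KKM} for $D_4$, and to Kiers \cite{Kiers} for $D_5$ and $D_6$. It is proved for all $D_m$ in the preprint \cite[Theorem 1.1]{OAI}. Our results for $E_6$ and $E_7$ use only the published cases.

\subsection*{Additional remarks}
\begin{itemize}
\item We do not prove the Kapovich--Millson conjecture in type $E$. That conjecture is the case $\nu=\omega_\nu=0$ of the formula in Theorem~\ref{thmB}. Conversely, our proof shows that it would make the hypothesis of Theorem~\ref{thmB} unnecessary.
\item The number of factors matters only in Theorem~\ref{thm-known}. Both theorems hold for $n\geq 3$ factors whenever that input does.
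\item Theorem~\ref{thmA} fails for $\mathfrak{sp}_6$ and $\lambda=(\varpi_3,\varpi_3,\varpi_3)$. The triple $2\lambda$ is the sum of the three permutations of $(\varpi_3,\varpi_3,0)$, so $V(2\lambda)$ has an invariant. But the highest weights of $V(\varpi_3)^{\otimes2}$ are $0,2\varpi_1,2\varpi_2,2\varpi_3$, and those of $V(\varpi_3)\otimes V(\varpi_1)$ are $\varpi_2,\varpi_1+\varpi_3$. Hence $V(\varpi_1)\not\subset V(\lambda)$.
\end{itemize}

\subsection*{Connections to previous work}
The closest results are those collected in Theorem~\ref{thm-known}. They give the case $\nu+\omega_\nu=0$ of Theorem~\ref{thmB} in types $A$ and $D$. For arbitrary groups Kapovich and Millson \cite{KM08} produce invariants after multiplying the weights by a constant depending on $R$. This does not locate a constituent of $V(\lambda)$ itself.

Several of our tools have earlier versions. Belkale \cite{Bel} constructed invariants of $\operatorname{GL}_n$ as canonical sections of determinant line bundles. Degenerations of products of flag varieties in the affine grassmannian, and the determinant bundle on these products, appear in Bartlett's work on the Breuil--M\'ezard conjecture \cite{Bar}. We use both in Part~1. The volume form in Section~\ref{sec-nv} is the one familiar from total positivity \cite{Lus,FG}, and the method of extending sections from log canonical centres is that of Ambro and Fujino \cite{Fuj}. Lemma~\ref{lem-round} is the minuscule case of a theorem of Gashi \cite{Gas}; we include a direct proof.

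\part{Tensor products and bundles on the projective line}

\section{Notation}

\begin{sub}
Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup. Write $U$ for the unipotent radical of $B$, $W$ for the Weyl group, $\alpha_j$ for the simple roots and $\varpi_j$ for the fundamental weights. Normalise the invariant form so that roots have square length $2$. It then identifies $X_*(T)$ with the weight lattice. We write $\eta\leq\kappa$ if $\kappa-\eta$ is a non-negative real combination of the $\alpha_j$, and we set $\kappa^*=(-\kappa)^+$.

A weight $\omega$ is \emph{minuscule} if $|(\alpha,\omega)|\leq1$ for all $\alpha\in R$; we allow $\omega=0$. Each coset of $Q$ contains a unique dominant minuscule weight. It has minimal length in the coset, and it is $\leq$ every dominant weight of the coset.

Let $\cL(\lambda)$ be the line bundle on $(G/B)^n$ with space of sections $V(\lambda)^*$.
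\end{sub}

\begin{sub}\label{sub-forms}
Let $H\subset G$ be a connected reductive subgroup containing $T$, with Borel subgroup $H\cap B$, Weyl group $W_H$ and root lattice $Q_H$. An \emph{$H$-form} of $\lambda$ is a tuple $\lambda^H=(w_i\lambda_i)$ of $H$-dominant weights with $w_i\in W$. Its \emph{central part} is the component of $\sum w_i\lambda_i$ orthogonal to the roots of $H$.

Each construction we make for $G$ can be applied to the adjoint group of $H$ and the projections of the $w_i\lambda_i$. We translate the resulting weight or polytope by the central part, and indicate this with a subscript, as in $\Pi_H(\lambda^H)$ and $\nu_H(\lambda^H)$. All these constructions are compatible with the decomposition into simple factors.
\end{sub}

\section{Modifications of the trivial bundle}

\begin{construction}
Fix distinct points $z_1,\ldots,z_n\in\C$ and $x=(g_iB)\in(G/B)^n$. Let $E_x$ be the $G$-bundle on $\PP^1$ which is trivialised away from the $z_i$ and is given at $z_i$ by the point
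$$
g_i\,y^{-\lambda_i}\,G[[y]],\qquad y=z-z_i,
$$
of the affine grassmannian. This point depends only on $g_iB$, because $y^{-\eta}G[[y]]$ is fixed by the root subgroups with $(\alpha,\eta)\geq0$.
\end{construction}

\begin{sub}\label{sub-types}
For $\eta\in X_*(T)$ let $\cO(\eta)$ be the $T$-bundle defined by $y^{-\eta}$ at one point, or any bundle induced from it. The line bundle associated to $\cO(\eta)$ and a character $\chi$ has degree $(\chi,\eta)$. By Grothendieck's theorem each $G$-bundle on $\PP^1$ is isomorphic to $\cO(\xi)$ for a unique dominant $\xi$, called its \emph{type}. We use two standard facts.
\begin{enumerate}
\item In an algebraic or holomorphic family, the members near a bundle of type $\xi$ have type $\leq\xi$.
\item Let $P\supset T$ be a parabolic subgroup, and suppose $(\alpha,\eta)\geq-1$ for all roots $\alpha$ in its unipotent radical. Then any $P$-bundle with Levi quotient $\cO(\eta)$ is isomorphic to $\cO(\eta)$. This is because $H^1(\PP^1,\cO(d))=0$ for $d\geq-1$.
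\end{enumerate}
\end{sub}

\begin{definition}
Let $\xi(\lambda)\in\sum\lambda_i+Q$ be the type of $E_x$ for general $x$ and general points $z_i$.
\end{definition}

\begin{lemma}\label{lem-transfer}
If $\lambda^H$ is an $H$-form of $\lambda$ then $\xi(\lambda)\leq\xi_H(\lambda^H)^+$.
\end{lemma}
\begin{proof}
For $x=(h_iw_iB)$ with $h_i\in H$, the bundle $E_x$ is induced from the $H$-bundle defined by the $h_iy^{-w_i\lambda_i}$. Now use \ref{sub-types}(1).
\end{proof}

\section{Theta divisors}

\begin{proposition}\label{prop-theta}
The representation $V(\xi(\lambda))$ occurs in $V(\lambda)$.
\end{proposition}
\begin{proof}
We may assume $G$ is simple. Put $\xi=\xi(\lambda)$ and choose $x$ and the $z_i$ so that $E_x\cong\cO(\xi)$.

\subsubsection*{Step 1}
We show that one further modification, with weight $\xi^*$, makes $E_x$ trivial. Let $P$ be the parabolic subgroup with roots $(\alpha,\xi)\geq0$, and let $P^-$ be its opposite. Then $E_x$ has a reduction to $P$ with Levi quotient $\cO(\xi)$. Near a new point $z_0$, with coordinate $y$, the bundle is trivialised and this reduction is given by some $h\in G[[y]]$.

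Set $g=h(0)$. Then $h^{-1}g\in P[[y]]\,P^-[[y]]$, so after changing $h$ by an element of $P[[y]]$ we have $g\in hP^-[[y]]$. Hence
$$
g\,y^{\xi}G[[y]]=h\,y^{\xi}G[[y]].
$$
The left side is a modification of weight $\xi^*$ along a flag. The right side shows that the modified bundle has a reduction to $P$ with trivial Levi quotient, since $\xi$ is central in the Levi subgroup. By \ref{sub-types}(2) the modified bundle is trivial.

Replacing $\lambda$ by $(\lambda,\xi^*)$, it remains to show that $V(\lambda)$ has an invariant if some $E_x$ is trivial.

\subsubsection*{Step 2}
The line bundle $\det R\Gamma(\PP^1,\operatorname{ad}E_x(-1))^{-1}$ on $(G/B)^n$ has a canonical section, which vanishes exactly where $E_x$ is non-trivial. Let $D$ be its divisor. Comparing $E_x$ with the trivial bundle at each $z_i$, as in \cite[\S11]{Bar}, identifies the line bundle with $\cL(2h_G\lambda)$. Here $h_G$ is the Coxeter number, and we have used $\sum_{\alpha\in R}(\alpha,\eta)\alpha=2h_G\eta$.

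Let $\widetilde G$ be the simply connected cover of $G$. In the stack of $\widetilde G$-bundles on $\PP^1$ the non-trivial bundles form a Cartier divisor, and the canonical section above vanishes along it to order $2h_G$; see \cite{KNR,Fal}. The $E_x$ are topologically trivial, so they lift to a family of $\widetilde G$-bundles \'etale locally on $(G/B)^n$. Therefore $D=2h_GD'$ for an effective $G$-stable divisor $D'$. As the Picard group of $(G/B)^n$ is torsion free, $D'$ is the divisor of a section of $\cL(\lambda)$. This section is invariant because $\widetilde G$ has no characters.
\end{proof}

\section{Segre classes on quiver varieties}

Here we prove a converse to Step 2 above for three points. Throughout the section $\mu$ is a dominant weight.

\begin{sub}\label{sub-levelone}
The component of the affine grassmannian containing $y^{-\mu}$ embeds in the projective space of an integrable level one module of the affine Lie algebra \cite{Kum}. For $\kappa\in\mu+Q$ the point $y^{-\kappa}$ corresponds to an extremal vector $v_\kappa$ of weight $\kappa$. This vector spans its weight space for $T$ and loop rotation. The coefficient of $v_\kappa$ is non-zero at a point $p$ if and only if $y^\kappa p$ lies in the open cell $G[y^{-1}]\,G[[y]]/G[[y]]$.

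Set $D(\mu)=U(\fg[y])v_\mu$, graded by the degree in $y$. Its degree zero part is $V(\mu)$. Its part of weight $\kappa$ and degree $(|\mu|^2-|\kappa|^2)/2$ lies in $\C v_\kappa$.
\end{sub}

\begin{sub}\label{sub-quiver}
Let $\fL(\kappa)$ be Nakajima's Lagrangian quiver variety of highest weight $\mu$ and weight $\kappa$ \cite{Nak}. It is projective, of pure dimension $(|\mu|^2-|\kappa|^2)/2$ when non-empty. Its points are isomorphism classes of pairs $(M,\phi)$. Here $M=\bigoplus M_j$ is a module of dimension vector $\mu-\kappa$ over the preprojective algebra, and $\phi:M\to\bigoplus_j\C^{(\mu,\alpha_j)}$ is a graded linear map whose kernel contains no non-zero submodule. Let $\cV_j$ be the vector bundle with fibres $M_j$. We need two results about these varieties.
\begin{enumerate}
\item There is an isomorphism $D(\mu)\cong\bigoplus_\kappa H_*(\fL(\kappa),\C)$ under which degree corresponds to codimension. The element $f_j\otimes y^k$ acts, up to a sign independent of $k$, by convolution with $c_1(\ell)^k$ on the Hecke correspondence. This correspondence classifies inclusions $M\subset M'$ with $M'/M$ one-dimensional at the vertex $j$, and $\ell$ is the line bundle $M'/M$. The action is constructed in \cite{Var}. The module is identified with the local Weyl module in \cite[\S4]{KN}, and the latter with $D(\mu)$ in \cite{FL}.
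\item For dominant $\mu'$ and $\mu'+\kappa$, the multiplicity of $V(\mu'+\kappa)$ in $V(\mu')\otimes V(\mu)$ is the number of components of $\fL(\kappa)$ whose general module is generated by $(\mu',\alpha_j)$ vectors in each $M_j$. Indeed, by \cite{Sai} the components form the crystal of $V(\mu)$, with $\varepsilon_j$ the generic dimension of the top of $M$ at $j$. The assertion is then the tensor product rule for crystals.
\end{enumerate}
\end{sub}

\begin{proposition}\label{prop-segre}
Suppose $V(\mu'+\kappa)\subset V(\mu')\otimes V(\mu)$. Then there is a $g\in G$ for which $y^\kappa(1+y)^{\mu'}g\,y^{-\mu}G[[y]]$ lies in the open cell.
\end{proposition}
\begin{proof}
The vectors $gv_\mu$ span $V(\mu)$. By \ref{sub-levelone} it therefore suffices to find $v\in V(\mu)$ so that $v_\kappa$ appears in $(1+y)^{\mu'}v$. This is clear if $\kappa=\mu$, so assume $\kappa\neq\mu$.

Set $a_j=(\mu',\alpha_j)$ and $\mathcal F=\bigoplus_j\cV_j^{\oplus a_j}$. The operator $(1+y)^{\mu'}$ fixes $v_\mu$ and conjugates $f_j\otimes y^k$ into $f_j\otimes y^k(1+y)^{-a_j}$. By \ref{sub-quiver}(1) and the projection formula, cap product with the inverse total Chern class $c(\mathcal F)^{-1}$ has the same two properties. Since the $f_j\otimes y^k$ generate $D(\mu)$ from $v_\mu$, the two operators agree. So we can take $v=[Z]$ for any component $Z\subset\fL(\kappa)$ with
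$$
\int_Zc(\mathcal F)^{-1}\neq0.
$$

Choose $Z$ as in \ref{sub-quiver}(2). Sending $m\in M_j$ to the tuple $(\phi(qm))_q$, with $q$ running over a basis of paths in the preprojective algebra, makes $\cV_j$ a subbundle of a trivial bundle. So $\mathcal F$ is a subbundle of a trivial bundle, with fibre $F$ say, and we obtain a morphism
$$
\psi:\PP(\mathcal F|_Z)\longrightarrow\PP(F).
$$
By the definition of Segre classes, our integral is the top self-intersection of $\psi^*\cO(1)$. A general point of $\PP(\mathcal F|_Z)$ is a pair $(M,\phi)$ together with a system of generators of $M$, up to scalar. Its image under $\psi$ determines all relations among these generators, as well as $\phi$. Thus $\psi$ is generically injective, and the integral is positive.
\end{proof}

\section{Colliding two points}

\begin{proposition}\label{prop-least}
Every constituent $V(\kappa)$ of $V(\lambda)$ has $\kappa\geq\xi(\lambda)$.
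\end{proposition}
\begin{proof}
We induct on $n$, the case $n=1$ being clear. For $n\geq2$ choose $V(\eta)\subset V(\lambda_1)\otimes V(\lambda_2)$ so that $V(\kappa)$ occurs in $V(\lambda')$, where $\lambda'=(\eta,\lambda_3,\ldots,\lambda_n)$. It is enough to show $\xi(\lambda)\leq\xi(\lambda')$.

Apply Proposition~\ref{prop-segre} with $y=z-1$. It gives $g\in G$ and $a\in G[y^{-1}]$, with $a(\infty)=1$, so that
$$
\Psi(z)=z^{-\lambda_1}y^{\lambda_1-\eta}a
$$
defines the modification $g\,y^{-\lambda_2}$ at $z=1$. Also $\Psi$ defines the modification $z^{-\lambda_1}$ at $z=0$, and is regular at all other points of $\C$. Finally $\Psi(z)=z^{-\eta}b(1/z)$ with $b$ holomorphic on the unit disc and $b(0)=1$. For $\epsilon\neq0$ the map
$$
\Psi_\epsilon(z)=\epsilon^{-\eta}\,\Psi(z/\epsilon)=z^{-\eta}b(\epsilon/z)
$$
therefore defines modifications along flags, of weights $\lambda_1$ at $0$ and $\lambda_2$ at $\epsilon$.

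Take a bundle $E_{x'}$ for $\lambda'$ of type $\xi(\lambda')$. We may assume that its first point is $0$, its first flag is $B$, and its other points have $|z_i|>2$. Glue its restriction to $|z|>1$ to the trivial bundle on $|z|<2$ by means of $\Psi_\epsilon$. This gives a holomorphic family over $|\epsilon|<1$. The member at $\epsilon=0$ is $E_{x'}$, and the others are bundles $E_x$ for $\lambda$. We conclude by \ref{sub-types}(1).
\end{proof}

\part{Computing the generic type}

By Propositions~\ref{prop-theta} and~\ref{prop-least}, $\xi(\lambda)$ is the smallest highest weight in $V(\lambda)$. It remains to compute it.

\section{Reduction to the semistable case}

\begin{sub}\label{sub-kirwan}
Let $\nu=\nu(\lambda)$, and let $P\supset B$ be the parabolic subgroup whose Levi subgroup $L$ has roots $R_\nu$. Consider the Kirwan--Ness stratification \cite{Kir,Ness} of the product of partial flag varieties on which $\cL(\lambda)$ is ample. Its open stratum is indexed by $\nu$. The fixed components of $\nu$ are products of $L$-orbits, and their attracting sets are products of $P$-orbits. The description of the open stratum therefore provides an $L$-form $\lambda^L=(w_i\lambda_i)$ such that:
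\begin{itemize}
\item the central part of $\lambda^L$ is $\nu$, and $\nu\in\Pi_L(\lambda^L)$;
\item $G\cdot\prod_iPw_iB/B$ is dense in $(G/B)^n$.
\end{itemize}
In particular $\sum w_i\lambda_i-\nu$ is a weight of $R_\nu$. The dominant minuscule weight of $R_\nu$ congruent to it modulo $Q_L$ is the $\omega_\nu$ of the introduction. It is unique because $Q$ meets the span of $R_\nu$ in $Q_L$.
\end{sub}

\begin{proposition}\label{prop-levi}
With notation as in \ref{sub-kirwan}:
\begin{enumerate}
\item Every $\kappa\in\Pi(\lambda)$ satisfies $\kappa\geq\nu$.
\item If $\xi_L(\lambda^L)$ is minuscule for $L$ then $\xi(\lambda)=(\nu+\omega_\nu)^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $x=(p_iw_iB)$ with $p_i\in P$ general. By the density in \ref{sub-kirwan}, $E_x$ has type $\xi(\lambda)$. The elements $p_iy^{-w_i\lambda_i}$ define a reduction of $E_x$ to $P$, whose Levi quotient has type $\xi_L(\lambda^L)$.

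For (1), suppose $\alpha_j\notin R_\nu$ and choose $m\geq 1$ with $m\varpi_j\in Q$. The reduction gives a line subbundle of degree $m(\nu,\varpi_j)$ in the vector bundle associated to $V(m\varpi_j)$. Hence $(\xi(\lambda)-\nu,\varpi_j)\geq0$. Applying this to each $N\lambda$, and using Proposition~\ref{prop-least}, we find that $\kappa-\nu=\sum d_j\alpha_j$ has $d_j\geq0$ whenever $\alpha_j\notin R_\nu$. Then
$$
\sum_{\alpha_j\in R_\nu}d_j\alpha_j=\kappa-\nu-\sum_{\alpha_j\notin R_\nu}d_j\alpha_j
$$
is dominant for $R_\nu$, so the remaining $d_j$ are non-negative too.

In (2) the Levi quotient is $\cO(\nu+\omega_\nu)$. If $\alpha$ is a root in the unipotent radical of $P$ then $(\alpha,\nu)>0$, and $(\alpha,\omega_\nu)>-2$ by Lemma~\ref{lem-ineq} below. So the integer $(\alpha,\nu+\omega_\nu)$ is at least $-1$, and \ref{sub-types}(2) applies.
\end{proof}

\section{Sections of nef line bundles}\label{sec-nv}

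Recall that a projective variety $Y$ is of Fano type if there is a klt pair $(Y,\Gamma)$ with $-(K_Y+\Gamma)$ ample.

\begin{proposition}\label{prop-nv}
Let $Y$ be a smooth projective variety of Fano type and dimension $d$. Suppose $\C(Y)=\C(t_1,\ldots,t_d)$, and that the rational form $\Omega=\bigwedge_a dt_a/t_a$ does not vanish along any divisor of $Y$. Then every nef line bundle $\mathcal N$ on $Y$ has a non-zero section.
\end{proposition}
\begin{proof}
Assume $d>0$. The base point free theorem gives a morphism $f:Y\to Y'$ with $f_*\cO_Y=\cO_{Y'}$, and an ample line bundle $\mathcal A$ on $Y'$ with $\mathcal N=f^*\mathcal A$.

Choose a projective birational morphism $\pi:\widetilde Y\to Y$, with $\widetilde Y$ smooth, and a simple normal crossing divisor $D\subset\widetilde Y$ whose complement is an open subset of the torus with coordinates $t_a$. Then $\Omega$ has logarithmic poles along $D$. So its divisor on $\widetilde Y$ is $F-S$, where $S\leq D$ is reduced and $F$ is effective, $\pi$-exceptional, and has no component in common with $S$.

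By \cite{Del} the class of $\Omega$ in $H^d(\widetilde Y\setminus D,\C)$ is non-zero and lies in the $d$-th step of the Hodge filtration. It is also a multiple of a rational class, so it is not contained in $W_{2d-1}$. Consequently $\Omega$ has a non-zero $d$-fold residue, and $d$ components of $S$ pass through some point. After blowing up this point we may assume that a component $S_0$ of $S$ is mapped to a point $p\in Y'$ by $g=f\pi$.

We now use the Ambro--Fujino vanishing theorem \cite[Theorem 6.3]{Fuj}. It states that if $S'$ is a reduced simple normal crossing divisor on $\widetilde Y$, then
$$
H^i\bigl(Y',\mathcal A\otimes g_*\cO(K_{\widetilde Y}+S')\bigr)=0\qquad\text{for }i>0.
$$
Take $S'=S-S_0$, so that $K_{\widetilde Y}+S'\sim F-S_0$. Since $g_*\cO(F)=\cO_{Y'}$, the sheaf $g_*\cO(F-S_0)$ is the ideal sheaf of $p$. Hence $\mathcal A$ has a section which does not vanish at $p$.
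\end{proof}

\begin{sub}
For $u\in U$ let $\Delta(u)$ be the coefficient of the highest weight vector of $V(\rho)$ in the image under $u$ of the lowest weight vector. Here $\rho=\sum\varpi_j$. Let $du$ be an invariant volume form on $U$. Each reduced word $(i_1,\ldots,i_l)$ for the longest element $w_0$ gives birational coordinates on $U$ through $u=x_{i_1}(t_1)\cdots x_{i_l}(t_l)$, where $x_i$ is the root homomorphism of $\alpha_i$ \cite{Lus}.
\end{sub}

\begin{lemma}\label{lem-form}
The form $du/\Delta(u)$ is a constant multiple of $\bigwedge_a dt_a/t_a$.
\end{lemma}
\begin{proof}
A braid move acts on the coordinates by a transposition or by
$$
(a,b,c)\mapsto\Bigl(\frac{bc}{a+c},\,a+c,\,\frac{ab}{a+c}\Bigr).
$$
So $\Omega_U=\bigwedge dt_a/t_a$ is independent of the word, up to sign. Given $i$, choose a word with $i_1=i$. As $(\rho,\alpha_i)=1$, the function $\Delta$ has degree at most one in $t_1$. It vanishes at $t_1=0$, because $u$ then lies outside $B^-w_0B^-$. Hence $\Delta\cdot\Omega_U$ is invariant under translations of $t_1$, that is, under left multiplication by $x_i(\C)$. These subgroups generate $U$.
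\end{proof}

\begin{corollary}\label{cor-nv}
Let $m\geq3$ and let $X^{\mathrm{ss}}\subset X=(G/B)^m$ be the semistable locus of an ample line bundle. Suppose it is non-empty and that $G$ acts freely on it. Then every nef line bundle on $Y=X^{\mathrm{ss}}/G$ has a non-zero section.
\end{corollary}
\begin{proof}
The variety $Y$ is smooth and projective. It is of Fano type, since by \cite{BGLM} this property passes to projective GIT quotients. We must construct the form $\Omega$ of Proposition~\ref{prop-nv}.

Let $\sigma_{ij}$ be the invariant pairing on $V(\rho)$, viewed as a section of $\cL(\rho,\rho)$ on the $i$-th and $j$-th factors. Then $\sigma=\sigma_{12}\sigma_{23}\cdots\sigma_{m1}$ is an invariant anticanonical section on $X$. As $X^{\mathrm{ss}}\to Y$ is a $G$-torsor, $1/\sigma$ descends to a rational top form $\Omega$ on $Y$ without zeros.

Regarding flags as Borel subgroups, consider the open immersion $G\times^TU^{m-2}\to X$ given by
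$$
(g,u_3,\ldots,u_m)\mapsto g\cdot(B,\;B^-,\;u_3\cdot B^-,\;\ldots,\;u_3\cdots u_m\cdot B^-).
$$
On its source, $1/\sigma$ has the same divisor as the product of the invariant volume form on $G/T$ with $\bigwedge_k du_k/\Delta(u_k)$. The source has no non-constant units, so the two forms are proportional. The coordinates of Lemma~\ref{lem-form} identify $U^{m-2}$ birationally with a torus, on which $T$ acts as a subtorus. Thus $Y$ is birational to the quotient torus, and $\Omega$ is an invariant volume form on it.
\end{proof}

\section{Main theorem}

The following implies Theorem~\ref{thmA}, by Proposition~\ref{prop-theta}. Its proof uses Lemmas~\ref{lem-round} and~\ref{lem-table}, which are established in the next section.

\begin{theorem}\label{thm-main}
Suppose $G$ is simple, $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ and $0\in\Pi(\lambda)$. If $G$ has type $E$, assume also that $\sum\lambda_i\notin Q$. Then $\xi(\lambda)$ is minuscule.
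\end{theorem}
\begin{proof}
We induct on $\dim G$. If $\sum\lambda_i\in Q$ then $\xi(\lambda)=0$ by Theorem~\ref{thm-known} and Proposition~\ref{prop-least}. So assume that the dominant minuscule weight $\omega\in\sum\lambda_i+Q$ is non-zero. Set
$$
X=(G/B)^4,\qquad\lambda(t)=(\lambda_1,\lambda_2,\lambda_3,t\omega^*).
$$
For rational $t\geq0$ call $x\in X$ \emph{$t$-semistable}, or \emph{$t$-stable}, if its image is so in the product of partial flag varieties on which $\lambda(t)$ is ample. By the Hilbert--Mumford criterion, semistability of a given $x$ is expressed by linear inequalities in the four weights, and stability by the corresponding strict inequalities. These inequalities are rational and are drawn from a finite list.

We distinguish cases according to whether the following holds.
\begin{equation}\label{eq-red}
\begin{gathered}
\text{For some rational $t\in[0,1)$, a $t$-semistable point of $X$}\\
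\text{is fixed by a semisimple element $s\neq1$ of $G$.}
\end{gathered}
\end{equation}

\subsubsection*{Step 1}
Suppose \eqref{eq-red} fails. A semistable tuple of partial flags with closed orbit has reductive stabiliser. Also, a semisimple element fixing a partial flag fixes a full flag above it. These stabilisers are therefore trivial. So for rational $t\in[0,1)$ each $t$-semistable point is $t$-stable and has trivial stabiliser.

For fixed $x$, the inequalities for semistability define a closed interval of $t\in[0,1]$ with rational endpoints, or the empty set. By what we have just shown, its intersection with $[0,1)$ is also open in $[0,1)$. Hence the $t$-semistable locus $X^{\mathrm{ss}}$ is independent of $t\in[0,1)$. It is non-empty because $0\in\Pi(\lambda)$. It is also the semistable locus of any small ample perturbation of $\lambda(0)$, so Corollary~\ref{cor-nv} applies to $Y=X^{\mathrm{ss}}/G$.

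The weights in $\lambda(1)$ sum to an element of $Q$. Thus $\cL(\lambda(1))$ is $G$-linearised and descends to a line bundle on $Y$. This line bundle is nef, being the limit as $t\to1$ of the semiample classes defined by $\lambda(t)$. We obtain a non-zero invariant section $f$ of $\cL(\lambda(1))$ over $X^{\mathrm{ss}}$.

\subsubsection*{Step 2}
We show that $f$ extends to $X$. An invariant section of a line bundle over its own semistable locus always extends: a sufficiently divisible power extends by the construction of the quotient, and $X$ is normal. Choose $k\geq1$ and a non-zero invariant section $f_0$ of $\cL(k\lambda(0))$. For every $r\geq1$ the product $f^rf_0$ is an invariant section over $X^{\mathrm{ss}}$ of $\cL((r+k)\lambda(t))$, where $t=r/(r+k)<1$. So $f^rf_0$ is regular on $X$ for all $r$, and $f$ can have no poles.

Therefore $V(\omega)\subset V(\lambda)$, and Proposition~\ref{prop-least} gives $\xi(\lambda)=\omega$.

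\subsubsection*{Step 3}
From now on suppose \eqref{eq-red} holds. We may take $s\in T$. Let $H$ be maximal among the proper connected reductive subgroups of $G$ containing the connected centraliser of $s$. Every flag fixed by $s$ lies in an orbit $HwB/B$ with $w\in W$, and each such orbit is a flag variety of $H$. Take an invariant section which does not vanish at the semistable point, and restrict it to the product of these four orbits. By the Borel--Weil theorem we obtain an $H$-form $\lambda^H$ of $\lambda$, and an $H$-dominant $\omega'\in W\omega$, with
$$
t\omega'\in\Pi_H(\lambda^H).
$$

Put $\nu=\nu_H(\lambda^H)$. Let $L\subset H$, $\lambda^L$ and $\omega_\nu$ be given by \ref{sub-kirwan} for $H$. Then
$$
\eta:=\nu+\omega_\nu\in\omega+Q.
$$
Proposition~\ref{prop-levi}(1) shows that $\nu\leq t\omega'$ for the order of $H$. So $\nu$ lies in the convex hull of $W_H(t\omega')$. In particular $|\nu|<|\omega|$, and hence $\nu\notin\omega+Q$ and $\omega_\nu\neq0$.

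Now $L$ is a proper subgroup of $G$, and $G$ is not of type $E_8$. So $L$ can have a factor of type $E$ only if its whole root system is $E_6$ and $G$ has type $E_7$. As $\omega_\nu\neq0$, the inductive hypothesis applies to every simple factor of $L$. Proposition~\ref{prop-levi}(2) then gives $\xi_H(\lambda^H)\in W_H\eta$. By Lemma~\ref{lem-transfer} we will be done once we know $\eta\in W\omega$.

\subsubsection*{Step 4}
By the Borel--de Siebenthal classification, $H$ is either a Levi subgroup or semisimple. Suppose it is a Levi subgroup. Then $L$ is a Levi subgroup of the centraliser of $\nu$ in $G$. After conjugating by $W$ we may assume that $\nu$ is dominant, $L$ is standard and $\omega_\nu$ is $L$-dominant. Since $\nu$ lies in the convex hull of $W\omega$ we have $\nu\leq\omega$. Lemma~\ref{lem-round} gives $\eta\in W\omega$.

\subsubsection*{Step 5}
Finally suppose $H$ is semisimple, with fundamental weights $\varpi_j^H$. By Lemma~\ref{lem-table}(1) there is an $H$-dominant $\omega''\in W\omega$ with $\omega''\in\eta+Q_H$. Since $t<1$, Lemma~\ref{lem-table}(2) gives
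$$
(\nu,\varpi^H_j)\leq t(\omega',\varpi^H_j)\leq t\bigl((\omega'',\varpi_j^H)+1\bigr)<(\omega'',\varpi^H_j)+1.
$$
If the $j$-th simple root of $H$ is not a root of $L$, then $(\omega''-\nu,\varpi_j^H)=(\omega''-\eta,\varpi^H_j)$ is an integer. It is therefore non-negative. Lemma~\ref{lem-round}, applied to $H$, now gives $\eta\in W_H\omega''\subset W\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $L$ and $\lambda^L$ as in \ref{sub-kirwan}. The hypothesis on $\omega_\nu$ says that Theorem~\ref{thm-main} applies to each simple factor of $L$. So $\xi(\lambda)=(\nu+\omega_\nu)^+$ by Proposition~\ref{prop-levi}(2). Now apply Propositions~\ref{prop-theta} and~\ref{prop-least}.
\end{proof}

\section{Some root combinatorics}

In the first two lemmas $J$ is a set of simple roots. It generates a root system $R_J$ with root lattice $Q_J$, and $\omega_J$ is a dominant minuscule weight of $R_J$ lying in the span of $J$.

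\begin{lemma}\label{lem-ineq}
For every non-zero $\beta\in Q$ one has $|(\omega_J,\beta)|<|\beta|^2$.
\end{lemma}
\begin{proof}
We first claim that $(\omega,\eta)\leq|\eta|^2$ for any minuscule weight $\omega$ and any weight $\eta$ of a simply laced root system. We may assume the system is irreducible and that both weights are dominant and non-zero. Write $\eta=\sum c_i\alpha_i$, and let $\theta=\sum m_i\alpha_i$ be the highest root. Then $\omega=\varpi_j$ with $m_j=1$, so $(\omega,\eta)=c_j$.

Set $c=\max_i c_i/m_i$ and write $c\theta-\eta=\sum e_i\alpha_i$. The $e_i$ are non-negative and at least one is zero. If they are all zero, choose $i$ with $(\theta,\alpha_i)>0$. Otherwise choose $i$ with $e_i=0$ adjacent to some $k$ with $e_k>0$. In both cases
$$
(\eta,\alpha_i)=c(\theta,\alpha_i)+\sum_{k\text{ adjacent to }i}e_k
$$
is positive, and so is at least $1$. Therefore
$$
|\eta|^2=\sum_kc_k(\eta,\alpha_k)\geq c_i=cm_i\geq c\geq c_j,
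$$
which proves the claim.

If $\beta$ is not in the span of $J$, its projection to that span is a strictly shorter weight of $R_J$. The lemma follows from the claim applied to this projection and its negative. If $\beta$ is in the span of $J$ then $\beta\in Q_J$. In that case $|\omega_J\pm\beta|\geq|\omega_J|$, so $|(\omega_J,\beta)|\leq|\beta|^2/2$.
\end{proof}

\begin{lemma}\label{lem-round}
Let $\omega$ be a dominant minuscule weight, and let $\nu$ be a dominant vector orthogonal to $J$. Suppose $\eta=\nu+\omega_J$ lies in $\omega+Q$, and that $(\omega-\nu,\varpi_j)\geq0$ for all $\alpha_j\notin J$. Then $\eta\in W\omega$.
\end{lemma}
\begin{proof}
Write $\omega-\eta=\sum d_j\alpha_j$ with $d_j\in\mathbb Z$. By hypothesis $d_j\geq0$ for $\alpha_j\notin J$. Hence
$$
\omega_J+\sum_{\alpha_j\in J}d_j\alpha_j=\omega-\nu-\sum_{\alpha_j\notin J}d_j\alpha_j
$$
is a dominant weight of $R_J$ in $\omega_J+Q_J$. It is therefore $\geq\omega_J$, and so all $d_j$ are non-negative. Thus $\omega\geq\eta$.

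Choose $\eta'\in W\omega$ minimal subject to $\eta'\geq\eta$, and set $\beta=\eta'-\eta$. If $\beta\neq0$ then Lemma~\ref{lem-ineq} gives
$$
(\eta',\beta)=(\nu,\beta)+(\omega_J,\beta)+|\beta|^2>0.
$$
So $(\eta',\alpha_j)=1$ for some $\alpha_j$ appearing in $\beta$. Then $s_j\eta'=\eta'-\alpha_j\geq\eta$, contradicting the minimality of $\eta'$.
\end{proof}

\begin{lemma}\label{lem-table}
Let $G$ be simple and let $\omega\neq0$ be minuscule. Let $H\supset T$ be a maximal proper connected reductive subgroup, and assume $H$ is semisimple.
\begin{enumerate}
\item Every coset of $Q_H$ in $\omega+Q$ meets $W\omega$.
\item If $\omega',\omega''\in W\omega$ are $H$-dominant, then the coefficients of $\omega'-\omega''$ in the simple roots of $H$ lie in $[-1,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Such an $H$ is obtained by deleting a vertex with prime label from the extended Dynkin diagram, so none exists in type $A$. The $H$-dominant elements of $W\omega$ are the highest weights of $V(\omega)|_H$. Up to diagram automorphisms of $H$, the standard branching rules are as follows. In type $D$ we write $\mathsf v$ for the vector weight and $\mathsf s,\mathsf s'$ for the half-spin weights.
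$$
\begin{array}{c|c|c|l}
G&H&[Q:Q_H]&\text{highest weights}\\ \hline
D_{a+b}&D_aD_b\ (a,b\geq2)&2&(\mathsf v,0),(0,\mathsf v)\quad\text{or}\quad(\mathsf s,\mathsf s),(\mathsf s',\mathsf s')\\
E_6&A_5A_1&2&(\varpi_1,\varpi_1),(\varpi_4,0)\\
E_6&A_2A_2A_2&3&(\varpi_1,\varpi_2,0),(0,\varpi_1,\varpi_2),(\varpi_2,0,\varpi_1)\\
E_7&A_7&2&\varpi_2,\varpi_6\\
E_7&D_6A_1&2&(\mathsf v,\varpi_1),(\mathsf s,0)\\
E_7&A_5A_2&3&(\varpi_1,\varpi_1),(\varpi_5,\varpi_2),(\varpi_3,0)
\end{array}
$$
In each case there are $[Q:Q_H]$ distinct dominant minuscule weights of $H$. They lie in distinct cosets of $Q_H$, which proves (1).

Part (2) is checked on each factor of $H$. The minuscule weights of $A_1$ and $A_2$, and the weight $\mathsf v$, have coefficients in $[0,1]$. The coefficients of $\mathsf s-\mathsf s'$ are $0$ and $\pm\frac12$. Up to sign and symmetry, the remaining differences are
\begin{align*}
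A_5:&\quad\varpi_4-\varpi_1=\tfrac12(-1,0,1,2,1),\qquad\varpi_3-\varpi_1=\tfrac13(-1,1,3,2,1),\\
&\quad\varpi_1-\varpi_5=\tfrac13(2,1,0,-1,-2),\\
A_7:&\quad\varpi_2-\varpi_6=\tfrac12(1,2,1,0,-1,-2,-1),\\
D_6:&\quad\mathsf s-\mathsf v=\tfrac12(-1,0,1,2,1,2).\qedhere
\end{align*}
\end{proof}

\end{document}
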